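\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}

\begin{document}

\title{\textsc{Predicting the Unpredictable under Stationarity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} A subjective expected utility maximizer samples objects of which she is initially unaware. Schipper (2025), building on Zabell (1997), derives her prediction rule from partition exchangeability, full support, a postulate on known objects, and a postulate on novelty. We weaken exchangeability to stationarity, drop full support and the postulate on novelty, and determine all beliefs that remain. The key result is that every stationary random partition whose one-step predictions ignore the order of past draws is exchangeable. Given these two properties, the postulate on known objects is needed only for objects seen exactly once, and only in late periods. We also give the complete classification when predictions may depend on the number of known objects. Finally, we determine exactly which exchangeable beliefs with full support satisfy ``reverse'' Bayesianism, Bayesianism, and ``extended'' Bayesianism, and which satisfy ``reverse'' Bayesianism for frequently observed objects.\\
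\\
\noindent {\bf Keywords}: Awareness of unawareness, stationarity, exchangeable random partitions, sufficientness postulate, Gibbs partitions, ``reverse'' Bayesianism.\\

\noindent {\bf JEL Classification Numbers}: D81, D83
\end{abstract}

\section{Introduction}

Consider a patent examiner who receives one application per period. She cannot describe the inventions to come. She can, however, bet on whether the next application repeats a particular earlier one or contains something new. Suppose she holds two views about such bets. First, ex ante a pattern of repetitions is as good a bet when it starts tomorrow as when it starts today. Second, the value of a bet on a known invention depends only on how often she has seen it and on how many applications she has read. We show that these two views alone force her prediction rule.

Schipper (2025) introduced this decision problem and studied the rule of Pitman (1995) and Zabell (1997). After $T$ draws with $k$ distinct objects, the rule reads
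\begin{equation}\label{rule}
\mbox{Prob. of a given object seen $a$ times} = \frac{a-\alpha}{T+\theta}, \qquad
\mbox{Prob. of novelty} = \frac{\theta + k\alpha}{T+\theta}.
\end{equation}
His Theorem 1 rests on four properties of preferences, which correspond to Zabell's hypotheses: partition symmetry, full support, frequency dependence of a known, and frequency dependence of novelty. Partition symmetry requires indifference to every reordering of sampling times. Our Theorem~\ref{main} replaces it by indifference to a delay of one period, and discards the second and fourth properties. If three distinct objects are considered possible at all, then beliefs follow~(\ref{rule}), with parameters anywhere in the admissible range including its limit cases, except for a prior weight $\gamma$ on the hypothesis that the first object repeats forever. The weight $\gamma$ is present in Zabell (1997). It is omitted in Schipper's statement, although his properties do not exclude it.

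The main step is Theorem~\ref{exch}: stationary beliefs are exchangeable as soon as predictions of the next draw ignore the order of past draws. The closest result we know is due to Pitman and Yakubovich (2017), who show that a stationary \emph{partially exchangeable} partition is exchangeable. Partial exchangeability is a symmetry of joint probabilities, and it is not implied by our condition on predictions. For sequences, Kallenberg (1988) obtains exchangeability from stationarity and the condition that the next two draws have the same conditional distribution. Fortini, Ladelli, and Regazzini (2000) obtain it from order-independent predictions and conditional symmetry of the next two draws. We assume no such relation between the next two draws.

Once exchangeability is available, frequency dependence of a known amounts to the deletion property by which Gnedin, Haulk, and Pitman (2010) characterize the extended two-parameter family. The last step in the proof of Theorem~\ref{main} is therefore in substance theirs. We include a short direct argument, in the style of Zabell (1982, 1997), that covers $\gamma$ and the degenerate cases.

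We then turn to richer rules. Bacallado et al.\ (2017) characterize the Gibbs-type partitions of Gnedin and Pitman (2006) by exchangeability, a postulate on known objects, and a postulate on novelty, where both postulates allow dependence on $k$. Theorem~\ref{gibbs} gives the full classification under stationarity and the first postulate alone. De Blasi et al.\ (2015) characterize Gibbs-type models by a probability of novelty that depends only on $T$ and $k$. Camerlenghi, Corradin, and Ongaro (2021) construct models in which it also depends on the number of objects seen once. Theorem~\ref{novelty} shows that admitting the numbers of objects seen twice, three times, and so on up to any fixed bound adds no further models. Together, these results yield converses to Schipper's observation that rule~(\ref{rule}) obeys the ``reverse'' Bayesianism of Karni and Vier{\o} (2013) and two related principles.

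Section~\ref{model} sets up the model. Section~\ref{stat} derives exchangeability, and Section~\ref{rules} characterizes the prediction rules. Section~\ref{RB} treats ``reverse'' Bayesianism. Section~\ref{disc} discusses the role of the hypotheses. The appendix contains the proofs.

\section{``Delabeled'' Bets\label{model}}

We work in the framework of Schipper (2025). Let $\Pi^T$ be the set of partitions of $\{1,\dots,T\}$. Two periods share a cell if the same object is drawn in both. For $\pi\in\Pi^T$, let $\pi_1,\dots,\pi_{|\pi|}$ be its cells in order of appearance, and let $m_i(\pi)$ be the number of cells of cardinality $i$. Each state in $\Omega$ determines a partition of all periods, and $[\pi]$ is the measurable event that its restriction to $\{1,\dots,T\}$ is $\pi$. The act $1_E0$ pays $1$ on the event $E$ and $0$ otherwise.

\begin{assumption}\label{SEU} The preference $\succeq$ has a subjective expected utility representation with a countably additive probability measure $\mu$ and a continuous, strictly increasing utility function $u$, normalized by $u(0)=0$ and $u(1)=1$.
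\end{assumption}

This assumption is maintained throughout; see Wakker (1989) and Schipper (2025) for its behavioral content. By the \emph{belief} $\mu$ we mean the induced distribution of the partition. We call $\pi$ \emph{non-null} if $\mu([\pi])>0$, and we speak of \emph{full support} if all finite partitions are non-null. For non-null $\pi$, the conditional preference $\succeq_\pi$ is represented by $u$ and $\mu(\cdot\mid[\pi])$.

For non-null $\pi\in\Pi^T$, let $[j]$ be the event that period $T+1$ joins the $j$th cell, and $[\bullet]$ the event that it brings a novel object. Define the certainty equivalents $z(\pi,j)$ by
$$1_{[j]}0\sim_\pi z(\pi,j), \qquad j\in\{1,\dots,|\pi|,\bullet\}.$$
Thus $u(z(\pi,j))=\mu([j]\mid[\pi])$, and equal certainty equivalents mean equal predictive probabilities.

A belief is \emph{partition exchangeable} if $\mu([\pi])=p(|\pi_1|,\dots,|\pi_{|\pi|}|)$ for a symmetric function $p$. A \emph{two-object belief} is a partition exchangeable belief with $p(1,1,1)=0$. By de Finetti's theorem, it describes the tosses of a coin whose bias has an arbitrary prior.

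\section{Stationarity and Partition Exchangeability\label{stat}}

For $\pi\in\Pi^T$, let $[\pi]^+$ be the event that periods $2,\dots,T+1$, renumbered $1,\dots,T$, form the partition $\pi$.

\begin{property}[Stationarity]\label{S} For all $T\geq1$ and $\pi\in\Pi^T$, $\;1_{[\pi]}0\sim 1_{[\pi]^+}0$.
\end{property}

In words, the decision maker does not mind if the first draw is discarded before her bet starts.

\begin{property}[Order Irrelevance]\label{O} For non-null $\pi,\tilde\pi\in\Pi^T$ with $m_\ell(\pi)=m_\ell(\tilde\pi)$ for all $\ell$, if $|\pi_i|=|\tilde\pi_j|$, then $z(\pi,i)=z(\tilde\pi,j)$.
\end{property}

The value of a bet on a known object may depend in any way on its own frequency and on the frequencies of all other objects. It may not depend on when the draws occurred. This property and the ones below are stated for a given $T$. Unless we say otherwise, they are imposed for all $T\geq 1$.

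\begin{theorem}\label{exch} The belief $\mu$ is partition exchangeable if and only if Property~\ref{S} holds and Property~\ref{O} holds for all sufficiently large $T$.
\end{theorem}

The idea is to slide a long window of observations forward by one period. If the draw that leaves the window matches the draw that enters, then the frequencies are unchanged, and so is the prediction. By recurrence, such a match occurs for infinitely many window lengths. Hence an observer of the infinite past never revises her prediction, and from her point of view the draws are independent. Objects that occur only finitely often need a separate argument.

\section{Prediction Rules\label{rules}}

\begin{property}[Frequency Dependence of a Known]\label{F} For non-null $\pi,\tilde\pi\in\Pi^T$, if $|\pi_i|=|\tilde\pi_j|$, then $z(\pi,i)=z(\tilde\pi,j)$.
\end{property}

This is Schipper's property of the same name.\footnote{We follow his verbal explanation and condition (C) of his proof, which concern a \emph{particular} object. His displayed formula bets on the union of all objects of a given frequency. Read literally, it is violated by rule~(\ref{rule}).} It implies Property~\ref{O}. It also implies its own restriction to objects seen exactly once.

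\begin{property}[Frequency Dependence of a Singleton]\label{F1} For non-null $\pi,\tilde\pi\in\Pi^T$, if $|\pi_i|=|\tilde\pi_j|=1$, then $z(\pi,i)=z(\tilde\pi,j)$.
\end{property}

Let $\mathcal{Q}$ consist of the following beliefs, all of which are partition exchangeable (Pitman, 1995; Gnedin, Haulk, and Pitman, 2010):
\begin{itemize}
\item[(a)] rule~(\ref{rule}) with $0\leq\alpha<1$ and $\theta>-\alpha$;
\item[(b)] rule~(\ref{rule}) with $\alpha<0$ and $\theta=-M\alpha$ for an integer $M\geq3$;
\item[(c)] independent draws from $M\geq3$ equally likely objects;
\item[(d)] certainty that every draw is novel.
\end{itemize}
Let $\mu^{\mathrm{same}}$ denote certainty that all draws are the same.

\begin{theorem}\label{main} The following statements are equivalent.
\begin{itemize}
\item[(i)] Properties~\ref{S} and~\ref{F} hold.
\item[(ii)] Property~\ref{S} holds, and Properties~\ref{O} and~\ref{F1} hold for all sufficiently large $T$.
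\item[(iii)] Either $\mu$ is a two-object belief, or
\begin{equation}\label{mix}
\mu=\gamma\,\mu^{\mathrm{same}}+(1-\gamma)\,Q \quad\mbox{ for some } \gamma\in[0,1) \mbox{ and } Q\in\mathcal{Q}.
\end{equation}
\end{itemize}
\end{theorem}

With two objects, the frequency of one determines that of the other. This is the familiar binary exception to Johnson's sufficientness postulate (Zabell, 1982). Under~(\ref{mix}), predictions coincide with those of $Q$ as soon as two distinct objects have been seen.

Full support serves only to select case (a). In that case, three choices reveal the parameters. For $\pi=(\{1\},\{2,3\})$, put $x=u(z(\pi,1))$ and $y=u(z(\pi,2))$, and put $v=u(z((\{1\}),\bullet))$. Then $x=\frac{1-\alpha}{3+\theta}$, $y=\frac{2-\alpha}{3+\theta}$, and $v=(1-\gamma)\frac{\theta+\alpha}{\theta+1}$. Hence
$$\alpha=\frac{y-2x}{y-x},\qquad \theta=\frac{1}{y-x}-3,\qquad \gamma=1-v\,\frac{\theta+1}{\theta+\alpha}.$$
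Rule~(\ref{rule}) holds after \emph{every} history exactly when the single further condition $v=\frac{\theta+\alpha}{\theta+1}$ is met.

Next we allow the decision maker to take into account how many objects she is aware of.

\begin{property}[Frequency and Awareness Dependence of a Known]\label{FK} For non-null $\pi,\tilde\pi\in\Pi^T$ with $|\pi|=|\tilde\pi|$, if $|\pi_i|=|\tilde\pi_j|$, then $z(\pi,i)=z(\tilde\pi,j)$.
\end{property}

For real $\alpha<1$ let $W_\alpha(a)=\prod_{i=1}^{a-1}(i-\alpha)$, and let $W_{-\infty}(a)=1$. A belief is of \emph{Gibbs type} if, for some $\alpha\in[-\infty,1)$ and nonnegative function $V$,
\begin{equation}\label{G}
\mu([\pi])=V(T,|\pi|)\prod_j W_\alpha(|\pi_j|)\quad\mbox{ for all } T \mbox{ and } \pi\in\Pi^T.
\end{equation}

\begin{theorem}\label{gibbs} Properties~\ref{S} and~\ref{FK} hold if and only if $\mu$ is a mixture of a Gibbs-type belief and a two-object belief, or $\mu$ is partition exchangeable with $p(2,2,1)=0$.
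\end{theorem}

The second alternative is degenerate: in any sample with three or more objects, at most one of them is repeated.

Finally, we restrict bets on novelty instead of bets on known objects. In the spirit of Good (1953), we let the decision maker count rare objects.

\begin{property}[Novelty Dependence of Order $r$]\label{N} For non-null $\pi,\tilde\pi\in\Pi^T$ with $|\pi|=|\tilde\pi|$ and $m_i(\pi)=m_i(\tilde\pi)$ for $1\leq i\leq r$, we have $z(\pi,\bullet)=z(\tilde\pi,\bullet)$.
\end{property}

Order $0$ is Schipper's frequency dependence of novelty. The requirement is relaxed as $r$ grows.

\begin{theorem}\label{novelty} Suppose that Properties~\ref{S} and~\ref{O} hold and that $(\{1,2\},\{3,4\},\{5,6\})$ is non-null. The following statements are equivalent.
\begin{itemize}
\item[(i)] Property~\ref{N} holds for some order $r\geq0$.
\item[(ii)] Property~\ref{N} holds for order $1$.
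\item[(iii)] For some $\alpha\in[-\infty,1)$ and nonnegative function $V$,
$$\mu([\pi])=V(T,|\pi|,m_1(\pi))\prod_j W_\alpha(|\pi_j|)\quad\mbox{ for all } T \mbox{ and } \pi\in\Pi^T.$$
\end{itemize}
If (i) holds, and either $r=0$ or the ex ante probability of novelty in period $T$ tends to zero as $T\to\infty$, then $\mu$ is of Gibbs type.
\end{theorem}

For discrete models, the case $r=0$ is due to De Blasi et al.\ (2015). The contaminated models of Camerlenghi, Corradin, and Ongaro (2021) have the form (iii). For a simple instance, let each of three objects have probability $\frac14$, and let a never-recurring object be drawn otherwise. Novelty then has probability $\frac12$ after frequencies $(2,2)$ and $\frac7{12}$ after frequencies $(3,1)$. So order $1$ cannot be lowered to order $0$ in (ii).

\section{``Reverse'' Bayesianism\label{RB}}

Under full support, Schipper (2025, Proposition 3) gives behavioral characterizations of three principles for updating the predictive probabilities:
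\begin{itemize}
\item \emph{``Reverse'' Bayesianism}: the odds between two known objects are unchanged when a novel object is drawn.
\item \emph{Bayesianism}: these odds are unchanged when a third known object is drawn.
\item \emph{``Extended'' Bayesianism}: the odds between novelty and a known object are unchanged when another known object is drawn.
\end{itemize}
He observes that rule~(\ref{rule}) satisfies all three. We can now say which beliefs satisfy each.

\begin{corollary}\label{cor} Suppose that Properties~\ref{S} and~\ref{O} hold and that $\mu$ has full support.
\begin{itemize}
\item[(i)] ``Extended'' Bayesianism holds if and only if $\mu$ has the form~(\ref{mix}) with $Q$ as in (a).
\item[(ii)] ``Reverse'' Bayesianism holds if and only if $\mu$ is of Gibbs type.
\item[(iii)] Bayesianism holds if and only if $\mu$ is a mixture of a Gibbs-type belief and a two-object belief.
\item[(iv)] There is an $r$ such that ``reverse'' Bayesianism holds for all pairs of objects each seen more than $r$ times if and only if $\mu$ has the form in Theorem~\ref{novelty}~(iii).
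\end{itemize}
In particular, ``extended'' Bayesianism implies ``reverse'' Bayesianism, which implies Bayesianism. Neither implication can be reversed.
\end{corollary}

Thus it is ``extended'' Bayesianism that singles out Zabell's rule.

\section{Discussion\label{disc}}

No hypothesis in Theorem~\ref{main}~(ii) can be dropped.

\emph{Stationarity.} Give an object seen $a$ times probability $a/(2T)$, and novelty probability $\frac12$. Property~\ref{F} and full support hold. Yet $(\{1,2\},\{3\})$ has probability $\frac14$ and $(\{1,3\},\{2\})$ has probability $\frac18$. This belief is not even partially exchangeable.

\emph{Order irrelevance.} Toss a fair coin five times, and keep tossing it with one exception: whenever the last four outcomes read $xxyy$ with $x\neq y$, the next outcome copies the one five periods before it. Any five consecutive outcomes are uniformly distributed, so the process is stationary. An outcome seen exactly once always has predictive probability $\frac12$, so Property~\ref{F1} holds. But $x$ has probability $1$ after $xxxyy$ and $\frac12$ after $xyxyx$, so the belief is not exchangeable.

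\emph{Frequency dependence of a singleton.} Without it, every partition exchangeable belief is allowed, by Theorem~\ref{exch}.

\emph{All sufficiently large $T$.} This cannot be weakened to infinitely many $T$ in Theorem~\ref{exch} or Theorem~\ref{main}. The partition generated by the cycle $xyzxyz\dots$ is stationary and not exchangeable. It satisfies Property~\ref{F} for $T=5,8,11,\dots$

Theorem~\ref{exch} has a counterpart for labeled objects. Let $(X_t)$ be a stationary sequence in a countable set whose predictions depend only on the counts of past values, and extend it to $t\in\mathbb{Z}$. By recurrence, almost surely $X_{t-n}=X_t$ for infinitely many $n$. As in Step 3 of the proof below, the prediction given the infinite past is then constant in time, so the sequence is conditionally i.i.d. Hence stationarity can also replace exchangeability in Johnson's characterization of the Carnap rule (Zabell, 1982). Countability matters. If the $U_t$ are independent and uniform on $[0,1]$, then $X_t=(U_t,U_{t+1})$ is stationary and not exchangeable, although the unordered past almost surely determines the ordered past.

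Two limitations remain. Theorem~\ref{novelty} needs some support condition, since every two-object belief satisfies Property~\ref{N}, and we have not classified the beliefs that its condition excludes. Also, we do not know whether Property~\ref{O} can be removed from Corollary~\ref{cor}~(i).

\appendix

\section{Proofs}

\subsection*{Proof of Theorem~\ref{exch}}

Necessity is immediate. For sufficiency, Property~\ref{S} says that the distribution of the partition is invariant under the shift. By Kolmogorov's theorem it extends to a shift-invariant distribution $\mathbb{P}$ on partitions of $\mathbb{Z}$. Write $C(s)$ for the cell of $s$, and $s\equiv t$ if $t\in C(s)$. Let $I_{t,n}=\{t-n,\dots,t-1\}$. Let $\mathcal{G}_{t,n}$ be the $\sigma$-algebra generated by the partition induced on $I_{t,n}$, and let $\Lambda_{t,n}$ be the multiset of cell sizes of that partition. As $n\to\infty$, $\mathcal{G}_{t,n}$ increases to the $\sigma$-algebra $\mathcal{G}_t$ generated by the partition of the periods before $t$.

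For $s<t$ put $Z_t(s)=\mathbb{P}(t\equiv s\mid\mathcal{G}_t)$. By Properties~\ref{S} and~\ref{O}, for all large $n$ there is a function $F_n$, independent of $t$, such that
$$\mathbb{P}(t\equiv s\mid\mathcal{G}_{t,n})=F_n\big(|C(s)\cap I_{t,n}|,\Lambda_{t,n}\big)\quad\mbox{ a.s. for } s\in I_{t,n}.$$
By martingale convergence, almost surely for all $s<t$,
\begin{equation}\label{limit}
Z_t(s)=\lim_{n\to\infty}F_n\big(|C(s)\cap I_{t,n}|,\Lambda_{t,n}\big).
\end{equation}
We also use Poincar\'e's recurrence theorem: almost surely, if some translate of a given event occurs, then infinitely many of its translates into the past occur.

\medskip\noindent\emph{Step 1: Almost surely, every finite cell is a singleton.} Fix $s<t$. Let $A_L$ be the event that $C(t)$ has an element below $t-L$ but none in $I_{t,L}$. These events decrease to the empty set, so $\mathbb{P}(A_L\mid\mathcal{G}_t)\to0$ a.s.

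Consider a realization in which $C(s)$ is finite, of size $b$, and let $a\in\{1,\dots,b\}$ be the number of its elements below $t$. Fix $L$. By recurrence, there are infinitely many cells $C'$ of size $b$ lying entirely below $t-L$. For each of them choose $n$ so that $t-n$ is the $a$th largest element of $C'$. Then $C'\cap I_{t,n}$ is a cell of the window that has size $a$ and does not meet $I_{t,L}$. If $t$ joins such a cell, then $A_L$ occurs. Hence
$$F_n(a,\Lambda_{t,n})\leq\mathbb{P}(A_L\mid\mathcal{G}_{t,n})$$
for infinitely many $n$. By~(\ref{limit}) the left side tends to $Z_t(s)$, and the right side tends to $\mathbb{P}(A_L\mid\mathcal{G}_t)$. Letting $L\to\infty$ gives $Z_t(s)=0$ a.s.\ on the event that $C(s)$ is finite. Therefore
$$\mathbb{P}(t\equiv s,\ C(s)\mbox{ finite})\leq\mathbb{P}(t\equiv s,\ Z_t(s)=0)=0.$$

\noindent\emph{Step 2: Almost surely, every infinite cell is unbounded below.} By shift invariance,
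$$\mathbb{E}\big[|C(0)|;\ \min C(0)=0\big]=\sum_{t\geq0}\mathbb{P}\big(\min C(t)=0\big)=\sum_{t\geq0}\mathbb{P}\big(\min C(0)=-t\big)\leq1.$$
So a cell with a least element is a.s.\ finite.

\medskip\noindent\emph{Step 3: Almost surely, $Z_{t+1}(s)=Z_t(s)$ for all $s<t$.} If $C(t)$ is infinite, then $t-n\equiv t$ for infinitely many $n$, by Step 2. Otherwise $C(t)=\{t\}$ by Step 1, and by recurrence $C(t-n)=\{t-n\}$ for infinitely many $n$. In either case, take such an $n>t-s$. The bijection $I_{t,n}\to I_{t+1,n}$ that sends $t-n$ to $t$ and fixes all other periods preserves the partition and fixes $s$. Hence
$$\Lambda_{t,n}=\Lambda_{t+1,n}\quad\mbox{ and }\quad |C(s)\cap I_{t,n}|=|C(s)\cap I_{t+1,n}|.$$
The sequences in~(\ref{limit}) for $t$ and for $t+1$ thus agree infinitely often, and their limits are equal.

\medskip\noindent\emph{Step 4: Conclusion.} For $t\geq1$, let $Y_t$ be the largest $s\leq0$ with $s\equiv t$, and put $Y_t=*$ if there is none. By Steps 1 and 2, $Y_t=*$ implies $C(t)=\{t\}$. So for distinct $t,t'\geq1$ we have $t\equiv t'$ if and only if $Y_t=Y_{t'}\neq *$. By Step 3, for $s\leq 0$,
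$$\mathbb{P}(Y_t=s\mid\mathcal{G}_t)=Z_1(s)\cdot\mathbf{1}\{s\mbox{ is the largest nonpositive element of }C(s)\}.$$
The right side is $\mathcal{G}_1$-measurable and does not depend on $t$. Since $Y_1,\dots,Y_{t-1}$ are $\mathcal{G}_t$-measurable, the $Y_t$ are i.i.d.\ conditionally on $\mathcal{G}_1$. Hence the partition of $\{1,2,\dots\}$ is exchangeable. \hfill $\Box$

\subsection*{Preliminaries on Exchangeable Beliefs}

Let $\mu$ be partition exchangeable. We write $\lambda$ and $\kappa$ for lists of positive integers, called parts, and $|\lambda|$ for the sum of the parts. The list $\lambda+e_i$ has its $i$th part raised by one, and $a^\ell$ inside a list stands for $\ell$ parts equal to $a$. We have the addition rule
\begin{equation}\label{add}
p(\lambda)=p(\lambda,1)+\sum_i p(\lambda+e_i).
\end{equation}
If $p(\lambda)>0$, the predictive probabilities are $f_i(\lambda)=p(\lambda+e_i)/p(\lambda)$ and $g(\lambda)=p(\lambda,1)/p(\lambda)$.

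Let $X$ and $Y$ be the limiting frequencies of the objects drawn in periods $1$ and $2$. Let $D_\lambda=[\pi]$ for a fixed partition $\pi$ consisting of $\{1\}$ and further cells of sizes $\lambda$. Define $E_\kappa$ likewise with $\{1\}$, $\{2\}$, and further cells of sizes $\kappa$. Here $\lambda$ and $\kappa$ may be empty. By de Finetti's theorem, given $D_\lambda$ and $X$, later periods join the first cell independently with probability $X$. The analogous statement holds for the first two cells given $E_\kappa$, $X$, and $Y$. Thus, with $0^0=1$,
\begin{equation}\label{mom}
p(a,\lambda)=\mathbb{E}[X^{a-1};D_\lambda],\qquad p(a,b,\kappa)=\mathbb{E}[X^{a-1}Y^{b-1};E_\kappa].
\end{equation}
By~(\ref{add}) and~(\ref{mom}), respectively:
\begin{itemize}
\item[(S)] A non-null list stays non-null if a part is lowered or deleted, and also if a part of size at least $2$ is raised.
\end{itemize}

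\subsection*{Proof of Theorem~\ref{main}}

Clearly (i) implies (ii). Suppose (iii) holds. Then $\mu$ is exchangeable and hence stationary. For a two-object belief, $T$ and the size of one cell determine all cell sizes, so Property~\ref{F} holds. Under~(\ref{mix}), a cell of size $a<T$ has the same predictive probability as under $Q$, which depends only on $a$ and $T$. A cell of size $T$ occurs in only one partition. So (iii) implies (i).

That (ii) implies (iii) follows from Theorem~\ref{exch} and the next two lemmas. Let $\nu$ be the distribution of $X$, and put $\beta(i,j)=\int x^i(1-x)^j\,d\nu(x)$.

\begin{lemma}\label{L1} If $\mu$ is partition exchangeable and Property~\ref{F1} holds for all large $T$, then there are numbers $q_\lambda\geq 0$ with
\begin{equation}\label{factor}
p(a,\lambda)=q_\lambda\,\beta(a-1,|\lambda|)\quad\mbox{ for all } a\geq1\mbox{ and all }\lambda.
\end{equation}
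\end{lemma}

\noindent\emph{Proof.} For empty $\lambda$ take $q_\lambda=1$. Now fix $\lambda$ with $d=|\lambda|\geq1$. By hypothesis there are $N\geq d$ and numbers $c_n$ such that $p(2,\kappa)=c_n\,p(1,\kappa)$ whenever $|\kappa|=n\geq N$. (If $p(1,\kappa)=0$, both sides vanish.) Sum this identity over the partitions of $\{1,\dots,n+1\}$ that have $\{1\}$ as a cell and imply $D_\lambda$. We obtain
$$\mathbb{E}[X(1-X)^{n-d};D_\lambda]=c_n\,\mathbb{E}[(1-X)^{n-d};D_\lambda].$$
So $A_n=\mathbb{E}[(1-X)^{n-d};D_\lambda]$ satisfies $A_{n+1}=(1-c_n)A_n$ for $n\geq N$. Summing without the restriction to $D_\lambda$ shows that $\beta(0,n)$ satisfies the same recursion and that $A_n\leq\beta(0,n)$. Hence $A_n=q_\lambda\beta(0,n)$ for all $n\geq N$ and some $q_\lambda\geq 0$.

The finite measures $(1-x)^{N-d}\mu(D_\lambda,X\in dx)$ and $q_\lambda(1-x)^N\nu(dx)$ on $[0,1]$ therefore have the same moments, and so they coincide. Also $\mu(D_\lambda,X=1)=0$, because given $X=1$ the second draw a.s.\ repeats the first. It follows that $\mu(D_\lambda,X\in dx)=q_\lambda(1-x)^d\nu(dx)$. Now apply~(\ref{mom}). \hfill $\Box$

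\medskip
Equation~(\ref{factor}) is the factorization studied by Gnedin, Haulk, and Pitman (2010).

\begin{lemma}\label{L2} If $\mu$ is partition exchangeable, satisfies~(\ref{factor}), and has $p(1,1,1)>0$, then it has the form~(\ref{mix}).
\end{lemma}

\noindent\emph{Proof.} If $\nu((0,1))=0$, then $p(a,\lambda)=0$ for $a\geq2$ and nonempty $\lambda$. This is~(\ref{mix}) with $Q$ as in (d). Otherwise all $\beta(i,j)$ are positive. After any non-null history of length $n$, a cell of size $a$ then has predictive probability
$$f(a,n)=\frac{\beta(a,n-a)}{\beta(a-1,n-a)}\in(0,1).$$
In particular, all lists with at most three parts are non-null. For $1\leq a<n$,
\begin{align}
f(a,n)\,f(1,n+1)&=f(1,n)\,f(a,n+1),\label{c1}\\
f(a,n)\,[1-f(a+1,n+1)]&=[1-f(a,n)]\,f(a,n+1).\label{c2}
\end{align}
For~(\ref{c1}), raise the first two parts of $(a,1,n-a-1)$ in either order, omitting the third part if it is zero. Both sides of~(\ref{c2}) equal $\beta(a,n-a+1)/\beta(a-1,n-a)$.

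By~(\ref{c1}), $f(a,n)=w(a)/B(n)$ for $a<n$, where $B(n)=1/f(1,n)$ and $w(1)=1$. Then~(\ref{c2}) becomes
$$B(n+1)-B(n)=w(a+1)-w(a)\quad\mbox{ for all } 1\leq a<n.$$
So all these increments equal one number $\delta$, and $\delta\geq0$ because $w>0$. If $\delta=0$, then $f(a,n)=1/B(2)$ for $a<n$. If $\delta>0$, then $f(a,n)=(a-\alpha)/(n+\theta)$ for $a<n$, with $\alpha=1-1/\delta<1$ and $\theta=B(2)/\delta-2>-2$.

With $k\geq2$ known objects, novelty has probability $1-k/B(2)$ or $(\theta+k\alpha)/(n+\theta)$, respectively. This is positive for $k=2$. If $\delta=0$ or $\alpha<0$, the expression is negative for large $k$. Along the history in which every draw is novel, it must then be exactly zero at some $k=M\geq3$. This gives the parameters of (c) or (b). Now let $0\leq\alpha<1$ and suppose $\theta\leq-\alpha$. Then
$$p(n,1)=p(1,1)\prod_{a=1}^{n-1}\frac{a-\alpha}{a+1+\theta}\geq p(1,1)\,\frac{1-\alpha}{n-\alpha}.$$
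But $p(n,1)$ is the probability that the second object first appears in period $n+1$, so $\sum_n p(n,1)\leq1$. This contradiction gives the parameters of (a).

In each case, let $Q\in\mathcal{Q}$ have the parameters just found, with function $p_Q$. Every list with at least two parts is reached from $(1,1)$ by steps at which $\mu$ and $Q$ predict alike. So $p=c\,p_Q$ on these lists, where $c=p(1,1)/p_Q(1,1)>0$. Under $Q$, the probability that the first $n$ draws are the same is $M^{1-n}$ or $\prod_{a<n}\frac{a-\alpha}{a+\theta}$ with $\theta+\alpha>0$, and it tends to zero. Hence $c$ is the $\mu$-probability that a second object ever appears. So $c\leq 1$, and~(\ref{mix}) holds with $\gamma=1-c$. \hfill $\Box$

\subsection*{Proof of Theorem~\ref{gibbs}}

``$\Leftarrow$'': The listed beliefs are exchangeable and hence stationary. With at most two cells, $T$ and the size of one cell determine all sizes. With $k\geq3$ cells, either predictions are those of the Gibbs-type component, or $p(2,2,1)=0$ and the only possible list is $(T-k+1,1^{k-1})$. Property~\ref{FK} follows in all cases.

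``$\Rightarrow$'': Property~\ref{FK} implies Property~\ref{O}, so $\mu$ is exchangeable by Theorem~\ref{exch}. Assume $p(2,2,1)>0$, and let $M\in\{3,4,\dots,\infty\}$ be the supremum of the $k$ with $p(2,2,1^{k-2})>0$.

\medskip\noindent\emph{Step 1: Product form for $3\leq k\leq M$.} Suppose $(2^\ell,1^{k-\ell})$ is non-null with $2\leq\ell<k$. By (S), a singleton has positive predictive probability at $(3,2^{\ell-2},1^{k-\ell+1})$. By Property~\ref{FK}, the same is true at $(2^\ell,1^{k-\ell})$. By induction $(2^k)$ is non-null, and by (S) so is every list with $k$ parts.

For such a list $\lambda$ and distinct $i,j,\ell$, Property~\ref{FK} gives $f_\ell(\lambda+e_i)=f_\ell(\lambda+e_j)$, that is,
\begin{equation}\label{bayes}
\frac{p(\lambda+e_i)}{p(\lambda+e_j)}=\frac{p(\lambda+e_\ell+e_i)}{p(\lambda+e_\ell+e_j)}.
\end{equation}
So the left side is a function $\rho_k(\lambda_i,\lambda_j)$. Since $k\geq3$, we have $\rho_k(a,b)\rho_k(b,c)=\rho_k(a,c)$, and thus $\rho_k(a,b)=w_k(a)/w_k(b)$ for a positive function $w_k$. Put $U_k(a)=\prod_{i<a}w_k(i)$. Then $p(\lambda)/\prod_jU_k(\lambda_j)$ is unchanged when a unit is moved from one part to another, so it depends only on $n=|\lambda|$ and $k$. For fixed $k$, equation~(\ref{add}) now reads
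\begin{equation}\label{norm}
1=c_n\sum_j w_k(\lambda_j)+g(\lambda)
\end{equation}
with $c_n>0$. If $k<M$, then $g(\lambda)=d_n\prod_jR(\lambda_j)$ with $d_n>0$ and $R=U_{k+1}/U_k$.

\medskip\noindent\emph{Step 2: The case $k=M<\infty$.} Here $g(\lambda)=0$ if $\lambda$ has two parts of size at least $2$. Comparing~(\ref{norm}) at $(a+1,b,2,1^{M-3})$ and $(a,b+1,2,1^{M-3})$ shows that $w_M$ is affine. By~(\ref{norm}), $g$ then depends only on $n$, so $g(3,1^{M-1})=g(2,2,1^{M-2})=0$. By (S), every non-null list with more than $M$ parts consists of ones.

\medskip\noindent\emph{Step 3: For $3\leq k<M$, $w_k$ is affine and proportional to $w_{k+1}$.} Put
$$h(a)=\frac{R(a+1)}{R(a)}=\frac{w_{k+1}(a)}{w_k(a)},\qquad \Delta(a)=w_k(a+1)-w_k(a).$$
Subtracting~(\ref{norm}) at $\lambda+e_j$ from~(\ref{norm}) at $\lambda+e_i$ yields
\begin{equation}\label{slope}
\Delta(\lambda_i)-\Delta(\lambda_j)=-\tau(\lambda)\,[h(\lambda_i)-h(\lambda_j)],\qquad \tau(\lambda)=\frac{d_{n+1}}{c_{n+1}}\prod_\ell R(\lambda_\ell).
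\end{equation}
It suffices to show that $h$ is constant. Suppose $h(a)\neq h(a+1)$, that is, $R(a+1)^2\neq R(a)R(a+2)$. By~(\ref{slope}), two lists have the same $\tau$ if they share two values at which $h$ differs.

If $k\geq4$, the lists $(a,a+1,a+1,a+1,1^{k-4})$ and $(a,a+1,a,a+2,1^{k-4})$ have the same $\tau$ and the same sum. This gives $R(a+1)^2=R(a)R(a+2)$, a contradiction.

Let $k=3$. We know that $w_4$ is affine, by the previous case or by Step 2. If $h(a+2)\neq h(a)$, then
$$\tau(a,a+1,a+1)=\tau(a,a+1,a+2)=\tau(a,a,a+2).$$
The outer lists have the same sum, which gives the same contradiction. So $h(a+2)=h(a)\neq h(a+1)$, and by induction $h$ alternates between two distinct values from $a$ on. Since $w_3=w_4/h$ and $w_4(b+1)/w_4(b)\to1$, we get $w_3(b+1)<w_3(b)$ for some $b$. This means $p(b+2,b,1)<p(b+1,b+1,1)$. But~(\ref{mom}) and the Cauchy--Schwarz inequality give
$$p(b+1,b+1,1)^2\leq p(b+2,b,1)\,p(b,b+2,1)=p(b+2,b,1)^2,$$
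again a contradiction.

\medskip\noindent\emph{Step 4: Conclusion.} All $w_k$ are proportional to one positive affine function on the positive integers. Up to scale, it is $a-\alpha$ with $\alpha<1$, or it is constant ($\alpha=-\infty$). Together with Step 2, this shows that~(\ref{G}) holds for all partitions with at least three cells.

Let $K_N$ be the event that at least three objects appear by period $N$. Then $\mu([\pi]\cap K_N)$ has the form~(\ref{G}) on $\Pi^N$. By~(\ref{add}) this form passes to every $\Pi^T$ with $T<N$, because $\sum_jW_\alpha(\lambda_j+1)/W_\alpha(\lambda_j)$ depends only on the sum and the number of parts. Letting $N\to\infty$, the restriction of $\mu$ to $K=\bigcup_NK_N$ has the form~(\ref{G}). Since $K$ is invariant under permutations of periods, the restriction of $\mu$ to its complement is a multiple of a two-object belief. \hfill $\Box$

\subsection*{Proof of Theorem~\ref{novelty}}

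By Theorem~\ref{exch}, $\mu$ is exchangeable. By (S), all lists with at most three parts are non-null. Under (iii), novelty has probability $V(T+1,|\pi|+1,m_1(\pi)+1)/V(T,|\pi|,m_1(\pi))$. So (iii) implies (ii), which implies (i). Assume (i). For every list $\kappa$ there is then a function $G_\kappa$ with
\begin{equation}\label{hyp}
p(a,b,\kappa,1)=G_\kappa(a+b)\,p(a,b,\kappa)\quad\mbox{ for all } a,b>r.
\end{equation}

\noindent\emph{Step 1: For every $\kappa$ there is $H_\kappa$ with $p(a,b,\kappa)=H_\kappa(a+b)\,p(a,b)$ for all $a,b>r$.} We use induction on $|\kappa|$ and, for fixed $|\kappa|$, on the smallest part. The empty list is trivial. If the smallest part is $1$, use~(\ref{hyp}). Otherwise write $\kappa=\kappa'+e_i$, where $\kappa_i$ is a smallest part. By~(\ref{add}),
\begin{align*}
p(a,b,\kappa)={}&p(a,b,\kappa')-p(a,b,\kappa',1)-\sum_{j\neq i}p(a,b,\kappa'+e_j)\\
&-\big[p(a+1,b,\kappa')+p(a,b+1,\kappa')\big].
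\end{align*}
The induction hypothesis applies to $\kappa'$, to $(\kappa',1)$, and to each $\kappa'+e_j$ with $j\neq i$. It also shows that the bracket equals $H_{\kappa'}(a+b+1)\,[1-G_\emptyset(a+b)]\,p(a,b)$. The claim follows.

\medskip\noindent\emph{Step 2: Large cells have affine weights.} For $a,b>r$ put $\rho(a,b)=p(a+1,b)/p(a,b+1)$. By Step 1, $\rho(a,b)=p(a+1,b,c)/p(a,b+1,c)$ for every $c$. Hence $\rho(a,b)\rho(b,c)=\rho(a,c)$ for $a,b,c>r$, and $\rho(a,b)=w(a)/w(b)$ with $w>0$. By Step 1 again,
\begin{equation}\label{move}
w(b)\,p(a+1,b,\kappa)=w(a)\,p(a,b+1,\kappa)
\end{equation}
for all $a,b>r$ and all $\kappa$. At $(a,b)$, the first cell has predictive probability
$$[1-G_\emptyset(a+b)]\,\frac{w(a)}{w(a)+w(b)}>0.$$
The two paths from $(a,b)$ to $(a+1,b+1)$ are equally likely, which gives $w(a+1)+w(b)=w(a)+w(b+1)$. After scaling, $w(a)=a-\alpha$ with $\alpha<r+1$, or $w\equiv1$, in which case we put $\alpha=-\infty$. Extend $w$ to complex arguments by this formula.

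\medskip\noindent\emph{Step 3: Extension to small cells.} For complex $\xi,\eta$ with real parts at least $1$, put
$$\tilde p_\kappa(\xi,\eta)=\mathbb{E}[X^{\xi-1}Y^{\eta-1};\,E_\kappa,\ XY>0].$$
By~(\ref{mom}), $\tilde p_\kappa(a,b)=p(a,b,\kappa)$ for integers $a,b\geq2$. The function
$$\Phi(\xi,\eta)=\frac{w(\eta)\,\tilde p_\kappa(\xi+1,\eta)-w(\xi)\,\tilde p_\kappa(\xi,\eta+1)}{\xi\eta}$$
is bounded and continuous, and it is holomorphic in each variable on the open half-plane. By~(\ref{move}) it vanishes at all pairs of large integers. A bounded holomorphic function on a right half-plane that vanishes at all large integers is identically zero, since these zeros violate the Blaschke condition. Applying this to each variable in turn, and using continuity, gives $\Phi\equiv0$.

Take $\kappa$ empty, $\xi=1$, and $\eta$ a large integer. Since $p(2,2)>0$, both values of $\tilde p_\emptyset$ in $\Phi$ are positive. Thus $w(1)>0$, that is, $\alpha<1$. Moreover, (\ref{move}) holds for all $a,b\geq2$ and all $\kappa$. It says that $p(\lambda)/\prod_jW_\alpha(\lambda_j)$ is unchanged when a unit is moved between two parts that are at least $2$ before and after the move. Such moves connect all lists with the same sum, number of parts, and number of ones. This proves (iii).

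If $r=0$, then~(\ref{move}) holds for all $a,b\geq1$ by Step 2. By exchangeability, the ex ante probability of novelty in period $T$ is $\mathbb{E}[(1-X)^{T-1}]$. If it tends to zero, then $X>0$ and $Y>0$ a.s. In that case $\tilde p_\kappa(a,b)=p(a,b,\kappa)$ for all $a,b\geq 1$, and again~(\ref{move}) holds for all $a,b\geq1$. In both cases the moves connect all lists with the same sum and number of parts, which gives~(\ref{G}). \hfill $\Box$

\subsection*{Proof of Corollary~\ref{cor}}

By Theorem~\ref{exch}, $\mu$ is exchangeable. ``Extended'' Bayesianism states that for $i\neq j$,
$$\frac{p(\lambda,1)}{p(\lambda+e_i)}=\frac{p(\lambda+e_j,1)}{p(\lambda+e_j+e_i)},\quad\mbox{ equivalently }\quad f_j(\lambda+e_i)=f_j(\lambda,1).$$
That is, $f_j$ is unchanged when a singleton is split off another cell. Repeated splitting shows that this is equivalent to Property~\ref{F}. So (i) follows from Theorem~\ref{main}.

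``Reverse'' Bayesianism for the pair $i,j$ states that
$$\frac{p(\lambda+e_i)}{p(\lambda+e_j)}=\frac{p(\lambda+e_i,1)}{p(\lambda+e_j,1)},\quad\mbox{ equivalently }\quad g(\lambda+e_i)=g(\lambda+e_j).$$
Imposed whenever $\lambda_i,\lambda_j>r$, this is equivalent to Property~\ref{N} of order $r$. Gibbs-type beliefs satisfy order $0$. So (ii) and (iv) follow from Theorem~\ref{novelty}.

Bayesianism is equation~(\ref{bayes}). It says that $f_\ell$ is unchanged when a unit is moved between two other cells, which is equivalent to Property~\ref{FK}. So (iii) follows from Theorem~\ref{gibbs}.

Under~(\ref{mix}), the probability of novelty depends only on $T$ and $|\pi|$. This gives the first implication, and the second follows from (ii) and (iii). For strictness, let $Q_\theta$ be rule~(\ref{rule}) with $\alpha=0$. The belief $\frac12Q_1+\frac12Q_2$ is of Gibbs type. Its posterior odds of $\theta=2$ are twice as high at $(1,1,1)$ as at $(2,1)$, so it violates Property~\ref{F1}. The equal mixture of $Q_1$ and fair coin tossing satisfies Bayesianism. If it were of Gibbs type, its partitions with three cells would force $\alpha=0$, and hence $p(3,1)=2p(2,2)$. But this equation holds for $Q_1$ and fails for the coin, so it fails for the mixture. \hfill $\Box$

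\end{document}
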